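# Integer programs of bounded TDM-treewidth, without graph minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** McFarland proved that integer programs with two nonzero entries per row, TDM-treewidth at most $k$ and variable ranges at most $d$ can be solved in time $d^{O(k)}n^{f(k)}$ for some computable $f$. That proof rests on graph minor structure theory. We give a short proof whose only external tool is linear programming, and obtain $f(k)=O(k^2)$. It includes an elementary proof of the theorem of Fiorini, Joret, Weltge and Yuditsky on stable sets in graphs with few disjoint odd cycles.

## 1. Statement and background

A *program* is a problem

$$\max\{w^Tx : Ax\le b,\ \ell\le x\le u,\ x\in\mathbb Z^V\}\tag{P}$$

with integer data and exactly two nonzero entries in each row of $A$. Let $n=|V|$, and let $\langle P\rangle$ be the encoding length.

The graph $G$ of the program has vertex set $V$. Each row $A_e$ gives an edge $e$ joining its two nonzero columns, and parallel edges are allowed. The edge is *odd* if the two entries have the same sign, and *even* otherwise. A walk or cycle is *odd* if it traverses odd edges an odd number of times. We write $\operatorname{ocp}(G)$ for the maximum number of vertex-disjoint odd cycles.

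Let $K\subseteq V$ be the set of columns with an entry outside $\{-1,0,1\}$. We call (P) a *unit program* if $K=\emptyset$.

Following [10], the program has *TDM-treewidth at most $k$* if there are a tree decomposition $(T,\beta)$ of $G$, sets $\alpha(t)\subseteq\beta(t)$, and a possibly empty subtree $J$ of $T$ such that:

- **(T1)** $|\alpha(t)|+\operatorname{ocp}(G[\beta(t)\setminus\alpha(t)])\le k$ for every node $t$.
- **(T2)** $K\cap\beta(t)\subseteq\alpha(t)$ for every node $t$, and $K\subseteq\bigcup_{t\in J}\beta(t)$.
- **(T3)** For every node $t$ and neighbour $t'$, the set $(\beta(t)\cap\beta(t'))\setminus\alpha(t)$ has at most one element, and it is empty if $t\in J$.

**Theorem 1.** *Given $k$ and a program of TDM-treewidth at most $k$ with $\|u-\ell\|_\infty\le d$, one can find an optimal solution, or detect infeasibility, in deterministic time*
$$(d+1)^{k+3}\,n^{O(k^2)}\,\langle P\rangle^{O(1)}.$$

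Under the convention of [10] that the input has $\mathrm{poly}(n)$ bits, this is McFarland's main theorem [10, Theorem 1.3] with an explicit exponent. No decomposition is supplied, and the entries of $A$ are unbounded. The separate grid theorem of [10] is neither used nor reproved here.

### The previous proof

The proof in [10] is a dynamic program that depends on three substantial results.

1. The approximation algorithm of Jansen and Swennenhuis [8] for $K$-free treewidth supplies a decomposition.
2. The algorithm of Choi, Gorsky, Kim, McFarland and Wiederrecht [2] solves the programs at the leaves. It computes a second decomposition using odd-minor versions of the flat wall and society classification theorems.
3. That algorithm calls the algorithm of Fiorini, Joret, Weltge and Yuditsky [4] for maximum weight stable set in graphs of bounded odd cycle packing number. Their proof uses the graph minor structure theorem and extends the work of Conforti et al. [3] on graphs in surfaces.

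The third result is a special case of Theorem 1, with one bag and $d=1$. Every proof of Theorem 1 therefore has to deal with it. I know of no earlier proof of it that avoids graph minor structure theory; see [5, Section 1.2] for a recent account.

### What is new

We use none of these three results. We first prove the following directly.

**Theorem 2.** *There is a deterministic algorithm that, given a unit program and $k\ge0$, runs in time $n^{O(k^2)}\langle P\rangle^{O(1)}$ and returns either a feasible solution or nothing. If the program is feasible and $\operatorname{ocp}(G)\le k$, it returns an optimal solution.*

The new idea is as follows. After a standard normalisation, the relaxation with odd cycle inequalities has integrality gap $O(k)$. By averaging, some odd cycle in the support of an optimal dual solution has only $O(k)$ slack edges in an optimal integer solution. Guessing these edges and one sign fixes the whole cycle, and deleting the cycle lowers $\operatorname{ocp}$.

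Theorem 1 then follows from one table, indexed by connected sets with few neighbours. The decomposition appears only in the analysis and is never computed. (When $k=0$, we have $K=\emptyset$ and every cycle lies in a bag and is even, so Theorem 2 already suffices.)

Several ingredients are borrowed. Lemma 3 extends the Nemhauser–Trotter theorem [11] and is known [4, 9]; we include a proof. Writing the objective as a cost on slack edges follows [3]. Rounding distances at a random threshold is a form of region growing [6]. Tabulating over all small separators goes back to [1]. Absorbing subproblems into the weight of a two-valued variable is used in [2] and explained in [10, Section 7.1].

Besides LP duality, we cite one fact [7, Theorem 6.4.9 and Lemma 6.5.15].

**(LP)** *Consider a rational linear program in $n$ variables whose inequalities each have polynomial encoding length. Suppose a violated inequality can be found in polynomial time whenever one exists. Then feasibility can be decided in polynomial time. If the optimum is finite, one can find in polynomial time an optimal solution and an optimal dual solution with at most $n$ nonzero entries.*

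## 2. Two values per variable

Fixing some variables leaves a program on the subgraph induced by the others. A row with one fixed end becomes a bound, which we round to an integer. A row with two fixed ends is either satisfied and dropped, or shows infeasibility.

**Lemma 3.** *Let $x^*$ be an optimal solution of the LP relaxation of a feasible unit program. Then some optimal integer solution lies in the box $[\lfloor x^*\rfloor,\lceil x^*\rceil]$.*

*Proof.* Let $z$ be an optimal integer solution. Obtain $z'$ by moving each $z_p$ to the nearest point of $[\lfloor x^*_p\rfloor,\lceil x^*_p\rceil]$. We claim that every constraint $a^Tx\le r$ satisfies:

1. $a^Tz'\le r$;
2. $a^Tz\le a^Tz'$ if the constraint is tight at $x^*$.

Both are immediate for the bounds, which are integers. For a row, negate variables so that it reads $x_p+x_q\le r$.

Statement 1 is clear if $z'_p\le z_p$ and $z'_q\le z_q$. Otherwise, say $z'_p>z_p$. Then $z'_p=\lfloor x^*_p\rfloor$, so the integer $z'_p+z'_q$ is less than $x^*_p+x^*_q+1\le r+1$.

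Statement 2 is clear if $z_p\le z'_p$ and $z_q\le z'_q$. Otherwise, say $z_p>z'_p=\lceil x^*_p\rceil$. By tightness, $z_q<r-\lceil x^*_p\rceil=\lfloor x^*_q\rfloor$. Hence $z'_q=\lfloor x^*_q\rfloor$ and $z'_p+z'_q=r\ge z_p+z_q$.

By statement 1, $z'$ is feasible. By statement 2, $x^*+\varepsilon(z-z')$ is LP-feasible for small $\varepsilon>0$. So $w^Tz\le w^Tz'$. ∎

## 3. The rounding lemma

In this section $A$ is the matrix of a unit program. For $s\in\{\pm1\}^V$ we have $A_es\in\{-2,0,2\}$. Call $e$ *slack* for $s$ if $A_es\neq0$. Along an edge that is not slack, $s$ changes sign exactly when the edge is odd. This gives three facts.

- **(S1)** Every odd cycle has a slack edge.
- **(S2)** If $G$ has no odd cycle, propagating signs along a spanning forest gives an $s$ with $As=0$.
- **(S3)** On a cycle, $s$ is determined by one of its values and the set of slack edges.

**Lemma 4.** *Suppose $\operatorname{ocp}(G)\le k$. Let $h\in\mathbb R^V$ be such that $y=Ah$ is nonnegative and $\sum_{e\in C}y_e\ge1$ for every odd cycle $C$. Then there is a random vector $s\in\{\pm1\}^V$ that always satisfies $As\ge0$ and has*
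$$\Pr[e\text{ is slack for }s]\le 24k\,y_e\qquad\text{for every edge }e.$$

*Proof.* We use induction on $k$. If there is no odd cycle, apply (S2). Otherwise regard $y$ as edge lengths, and let $C$ be a shortest odd cycle, of length $L\ge1$. Every odd closed walk has length at least $L$, because the edges it uses an odd number of times split into cycles, one of which is odd.

*Distance vectors.* Fix $v\in V(C)$. For $p$ in the component of $C$, let $D_0(p)$ and $D_1(p)$ be the lengths of a shortest even walk and a shortest odd walk from $v$ to $p$. Both exist. Put
$$\delta^v_p=\tfrac12\bigl(D_1(p)-D_0(p)\bigr),$$
and put $\delta^v_p=0$ on the other components.

Within the component of $C$, an even edge $e=pq$ gives $|D_i(p)-D_i(q)|\le y_e$ for $i=0,1$, so $|\delta^v_p-\delta^v_q|\le y_e$. An odd edge gives $|D_i(p)-D_{1-i}(q)|\le y_e$, so $|\delta^v_p+\delta^v_q|\le y_e$. Thus
$$|A_e\delta^v|\le y_e\qquad\text{for every edge }e.\tag{1}$$
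For $p\in V(C)$ we have $D_0(p)+D_1(p)\ge L$, and therefore
$$|\delta^v_p|=\tfrac12\bigl(D_0(p)+D_1(p)\bigr)-\min\{D_0(p),D_1(p)\}\ \ge\ \tfrac L2-\operatorname{dist}(v,p).\tag{2}$$

Walk around $C$ from $v$, giving each vertex a position in $[0,L]$. Let $v'$ be a vertex with position in $(L/3,2L/3)$, or let $v'=v$ if there is none. Every vertex of $C$ is within distance $L/3$ of $v$ or $v'$. Define
$$g^1=h+\delta^v,\qquad g^2=h-\delta^v,\qquad g^3=h+\delta^{v'},\qquad g^4=h-\delta^{v'}.$$
By (1), each $Ag^i$ is nonnegative, and $\sum_iAg^i=4y$. By (2), every $p\in V(C)$ has $|g^i_p|\ge L/6\ge1/6$ for some $i$.

*Rounding.* Choose $\tau$ uniformly from $(0,1/6]$. Let $\theta(r)=\operatorname{sign}(r)$ if $|r|\ge\tau$, and $\theta(r)=0$ otherwise. The function $\theta$ is odd and nondecreasing. Its mean $\mathbb E\,\theta(r)=\operatorname{sign}(r)\min\{6|r|,1\}$ is $6$-Lipschitz.

Put $z^i_p=\theta(g^i_p)$ for $i\le4$. Since $\operatorname{ocp}(G-V(C))\le k-1$, induction applied to the restriction of $h$ gives a random sign vector $z^5$ on $G-V(C)$. Extend it by zero on $V(C)$. Define
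$$s_p=\text{the first nonzero term of }z^1_p,\dots,z^5_p.$$
Such a term exists, and for $p\in V(C)$ it is among the first four.

*Verification.* Consider an edge $e=pq$. The rule defining $s_p$ from $g^1_p,\dots,g^4_p,z^5_p$ commutes with negation. So we may negate coordinates and assume $A_ex=x_p-x_q$.

For $i\le4$ we have $g^i_p\ge g^i_q$. Hence $z^i_p\ge z^i_q$, and
$$\Pr[z^i_p\ne z^i_q]\le\mathbb E[z^i_p-z^i_q]\le6A_eg^i.$$

Let $j$ be the first index with $(z^j_p,z^j_q)\ne(0,0)$. If $j=5$, then $e$ is an edge of $G-V(C)$, so $z^j_p\ge z^j_q$ holds in this case too. It follows that $z^j_p=1$ or $z^j_q=-1$. Thus $s_p=1$ or $s_q=-1$, which means $A_es\ge0$.

If $z^j_p=z^j_q$, then $s_p=s_q$. So $e$ is slack for $s$ only if $z^i_p\ne z^i_q$ for some $i\le4$, or $e$ is an edge of $G-V(C)$ that is slack for $z^5$. The probability of this is at most $6\cdot4y_e+24(k-1)y_e=24k\,y_e$. ∎

## 4. Proof of Theorem 2

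The algorithm is recursive. It uses Lemma 4 only in its analysis.

**Step 1: normalise.** Solve the LP relaxation, and return nothing if it is infeasible. Let $x^*$ be an optimal solution. By Lemma 3 we may shrink the bounds to $[\lfloor x^*\rfloor,\lceil x^*\rceil]$, and $x^*$ remains LP-optimal.

Fix the variables at which $x^*$ is integral. The resulting integer bounds on the other variables hold at $x^*$, so they hold throughout the box. For the remaining variables substitute
$$x_p=\lfloor x^*_p\rfloor+\tfrac12(1-s_p),\qquad s_p\in\{\pm1\}.$$
The point $x^*$ becomes a point $s^*$ with all coordinates in $(-1,1)$.

Each remaining row becomes $A_es\ge r_e$, where $r_e$ is an even integer and $r_e\le A_es^*<2$. Rows with $r_e\le-2$ hold on the whole cube, so we delete them. Keeping the names $A,w,V,G$ for what is left, we obtain
$$\min\{w^Ts: As\ge0,\ s\in\{\pm1\}^V\}.\tag{Q}$$
Its graph is a subgraph of the original one, so $\operatorname{ocp}$ has not increased.

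If $Ah\ge0$, then $s^*+\varepsilon h$ is LP-feasible for small $\varepsilon>0$, so $w^Th\ge0$. By Farkas' lemma, $w=A^Tc$ for some $c\ge0$.

**Step 2: base cases.** If $G$ has no odd cycle, return the vector from (S2). It is optimal, since it has value $0$ and every feasible $s$ has $w^Ts=c^TAs\ge0$. If $G$ has an odd cycle and $k=0$, return nothing.

**Step 3: find candidate cycles.** Let $m$ be the number of rows. To make the edge costs positive, put
$$\bar w=(m+1)w+A^T\mathbf 1=A^T\bar c,\qquad\text{where }\bar c=(m+1)c+\mathbf 1\ge\mathbf 1.$$
The values of $w^Ts$ on sign vectors differ by even integers, and $0\le\mathbf 1^TAs\le2m$ for feasible $s$. So every feasible $s$ that minimises $\bar w^Ts$ is optimal for (Q).

Now solve
$$\lambda=\min\Bigl\{\bar w^Th:\ h\in\mathbb R^V,\ Ah\ge0,\ \sum_{e\in C}A_eh\ge1\text{ for every odd cycle }C\Bigr\}.\tag{3}$$
Fact (LP) applies. After checking $Ah\ge0$, we find a shortest odd closed walk for the lengths $Ah$ by shortest path computations on (vertex, parity) pairs, and extract an odd cycle from it.

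By (S1), every feasible solution of (Q) is feasible for (3). So we return nothing if (3) is infeasible. Otherwise $\lambda\ge1$, because $\bar c\ge\mathbf 1$ and an odd cycle exists. We obtain dual multipliers $\mu\ge0$ and $\pi_C\ge0$, with at most $n$ of the $\pi_C$ nonzero, such that
$$\bar w^T=\mu^TA+\sum_C\pi_C\sum_{e\in C}A_e,\qquad\sum_C\pi_C=\lambda.\tag{4}$$

**Claim.** *If (Q) is feasible and $\operatorname{ocp}(G)\le k$, then some optimal solution of (Q) has at most $24k$ slack edges on some cycle $C$ with $\pi_C>0$.*

*Proof.* Let $s^\circ$ minimise $\bar w^Ts$ over the feasible solutions of (Q), and let $\nu(C)$ be its number of slack edges on $C$. Apply Lemma 4 to an optimal solution $h$ of (3), obtaining a random feasible $s$. Then
$$2\sum_C\pi_C\,\nu(C)\ \le\ \bar w^Ts^\circ\ \le\ \mathbb E[\bar c^TAs]\ \le\ 48k\,\bar c^TAh\ =\ 48k\sum_C\pi_C.$$
The first inequality follows from (4), the second from the choice of $s^\circ$, and the third from Lemma 4. Since $\sum_C\pi_C>0$, some $C$ with $\pi_C>0$ has $\nu(C)\le24k$. ∎

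**Step 4: branch.** For each $C$ with $\pi_C>0$, list all sign vectors on $V(C)$ with at most $24k$ slack edges on $C$. By (S3) there are at most $2(n+1)^{24k}$ of them.

Fix each one in (Q), discarding it if it visibly makes the program infeasible. In the variables $x$, what remains is a unit program with graph $G-V(C)$. Solve it recursively with parameter $k-1$ and the unperturbed objective $w$. Return the best complete solution found, if there is one.

**Correctness and time.** Every returned vector is feasible. If $\operatorname{ocp}(G)\le k$, then $\operatorname{ocp}(G-V(C))\le k-1$, so the Claim and induction give optimality.

The recursion has depth at most $k$ and at most $2n(n+1)^{24k}$ branches per call. Subprograms keep the original rows and weights, with tighter bounds, so their encoding lengths stay polynomial in $\langle P\rangle$. The total time is $n^{O(k^2)}\langle P\rangle^{O(1)}$. ∎

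Taking the rows $x_p+x_q\le1$ and bounds $0\le x\le1$ gives the stable set theorem of [4], with exponent $O(k^2)$.

## 5. Proof of Theorem 1

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We identify vertex sets with the subgraphs they induce. A *block* is a maximal connected subgraph with no cut vertex. In a connected graph, every component left after deleting a block has exactly one neighbour in that block.

### The algorithm

A *piece* is a nonempty connected set $X$ with $|N(X)|\le k+2$. Each piece is a component of $G-N(X)$. So there are at most $n(n+1)^{k+2}$ pieces, and we can list them.

Let $\eta$ assign to $N(X)$ integer values within the bounds. The program $P(X,\eta)$ has the variables of $X$, their weights and bounds, and all rows with an end in $X$, with $N(X)$ fixed to $\eta$.

For each pair $(X,\eta)$, in order of increasing $|X|$, we store either a feasible solution of $P(X,\eta)$ and its value $F(X,\eta)$, or nothing and the value $F(X,\eta)=-\infty$. Call $X$ *exact* if $F(X,\eta)$ equals the optimum of $P(X,\eta)$ for every $\eta$, where an infeasible program has optimum $-\infty$.

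A *core* of $X$ is a nonempty set $B\subseteq X$ such that every component of $X\setminus B$ is a piece with exactly one neighbour in $B$, and one of the following holds:

- **(a)** $|B|=1$;
- **(b)** $X\cap K=\emptyset$, and $B\cup\{v\}$ is a block of $G[X\cup\{v\}]$ for some $v\in N(X)$.

Since $X$ is connected, each $v\in N(X)$ lies in only one block of $G[X\cup\{v\}]$. So $X$ has at most $n$ cores, and they can be listed in polynomial time.

Fix $(X,\eta)$ and a core $B$. For $p\in B$ and an integer $a\in[\ell_p,u_p]$, put $f_p(a)=-\infty$ if $x_p=a$ violates a row between $p$ and $N(X)$. Otherwise put
$$f_p(a)=w_pa+\sum_YF(Y,\eta_Y).$$
Here $Y$ ranges over the components of $X\setminus B$ adjacent to $p$. The assignment $\eta_Y$ on $N(Y)\subseteq N(X)\cup\{p\}$ is given by $\eta$ and $x_p=a$. Consider the problem
$$\max\Bigl\{\sum_{p\in B}f_p(x_p):\ x\in\mathbb Z^B\text{ satisfies the bounds and the rows inside }B\Bigr\}.\tag{5}$$

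A solution of (5) with finite value, combined with the stored solutions, is a feasible solution of $P(X,\eta)$ of the same value. Conversely, if all components of $X\setminus B$ are exact, every feasible solution of $P(X,\eta)$ restricts to a solution of (5) of at least the same value.

We treat (5) according to the type of the core.

- In case (a), try all values of the single variable. There are at most $d+1$.
- In case (b), $P(X,\eta)$ is a unit program. Find an optimal solution $x^*$ of its LP relaxation. Restrict each $x_p$, for $p\in B$, to those values in $\{\lfloor x^*_p\rfloor,\lceil x^*_p\rceil\}$ at which $f_p$ is finite. Skip this core if the LP is infeasible or some variable has no value left. On one integer or two consecutive integers, $f_p$ is affine with integer coefficients. So (5) is now a unit program with graph $G[B]$, up to an additive constant. Run the algorithm of Theorem 2 on it with parameter $k$.

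We store the best solution of $P(X,\eta)$ obtained from any core. Stored solutions are always feasible, so we never need to test whether $\operatorname{ocp}(G[B])\le k$. By Lemma 3, the restriction to the floor and ceiling of $x^*$ preserves an optimal solution of $P(X,\eta)$. Therefore:

> **(∗)** If $X$ has a core $B$ such that $\operatorname{ocp}(G[B])\le k$ and every component of $X\setminus B$ is exact, then $X$ is exact.

The table has at most $n(n+1)^{k+2}(d+1)^{k+2}$ entries. Each takes time $(d+1)\,n^{O(k^2)}\langle P\rangle^{O(1)}$, since the stored values are objective values of vectors within the bounds and so have polynomial size. This gives the stated running time.

It remains to show that every component of $G$ is exact. Their entries then together solve (P) or show that it is infeasible.

### Correctness

Fix $(T,\beta,\alpha,J)$ satisfying (T1)–(T3). Root $T$ at a node of $J$, or anywhere if $J$ is empty. For a node $t$, define:

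- $\sigma(t)$, the intersection of $\beta(t)$ with the bag of its parent (empty at the root);
- $S_t=\alpha(t)\cup\sigma(t)$;
- $V_t$, the set of vertices that occur only in bags of $t$ and its descendants.

By (T1) and (T3), $|S_t|\le k+1$. If $t\notin J$, then no descendant of $t$ is in $J$, so $V_t\cap K=\emptyset$ by (T2).

Call a nonempty connected set $X$ *$t$-good* if
$$X\subseteq V_t,\qquad N(X)\subseteq\beta(t),\qquad|N(X)\setminus S_t|\le1.$$
Such a set is a piece. Every component of $G$ is good for the root, so the following lemma completes the proof.

**Lemma 5.** *Every set that is $t$-good for some $t$ is exact.*

*Proof.* We use induction on $|X|$. Choose a deepest node $t$ for which $X$ is $t$-good.

Let $Y$ be a component of $X\setminus\beta(t)$. Since $Y$ is connected and lies in $V_t\setminus\beta(t)$, we have $Y\subseteq V_{t'}$ for some child $t'$ of $t$. Every vertex of $N(Y)$ lies in $\beta(t)$ and shares a bag with a vertex of $Y$. Hence
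$$N(Y)\subseteq\beta(t)\cap\beta(t')=\sigma(t').\tag{6}$$
In particular, $Y$ is $t'$-good. By the choice of $t$, we cannot have $Y=X$. So $X$ meets $\beta(t)$.

*Case 1: $X$ meets $\alpha(t)$, or $N(X)\subseteq S_t$.* Choose $p\in X\cap\alpha(t)$ if possible, and any $p\in X\cap\beta(t)$ otherwise. Every component $Z$ of $X\setminus\{p\}$ has $p\in N(Z)\subseteq N(X)\cup\{p\}$. So $Z$ is $t$-good, and it is exact by induction. Thus (∗) applies to the core $\{p\}$.

*Case 2: $X\cap\alpha(t)=\emptyset$ and $N(X)\setminus S_t=\{v\}$.* Now $X\cup\{v\}$ avoids $\alpha(t)$. By (6) and (T3), each component $Y$ of $X\setminus\beta(t)$ has at most one neighbour in $X\cup\{v\}$, and none if $t\in J$. But each such $Y$ has a neighbour in $X$, because $X$ is connected and meets $\beta(t)$. We draw two conclusions.

First, $X\cap K=\emptyset$. If $t\notin J$, this holds because $X\subseteq V_t$. If $t\in J$, then no such $Y$ exists, so $X\subseteq\beta(t)\setminus\alpha(t)$ and (T2) applies.

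Second, let $B\subseteq X$ be such that $B\cup\{v\}$ is the block of $G[X\cup\{v\}]$ containing $v$. The set $B$ is nonempty, since $v$ has a neighbour in $X$. In $G[X\cup\{v\}]$, each $Y$ is separated from $v$ by its unique neighbour, which is not $v$. So $Y$ avoids $B$. Hence $B\subseteq\beta(t)\setminus\alpha(t)$, and $\operatorname{ocp}(G[B])\le k$ by (T1).

Finally, every component $Z$ of $X\setminus B$ has exactly one neighbour $p$ in the block $B\cup\{v\}$. Since $X$ is connected, $p\in B$. Thus $N(Z)\subseteq S_t\cup\{p\}\subseteq\beta(t)$, so $Z$ is $t$-good and is exact by induction. Therefore $B$ is a core of type (b), and (∗) applies. ∎

This proves Theorem 1.

## References

1. S. Arnborg, D. G. Corneil and A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods* 8 (1987).
2. M. Choi, M. Gorsky, G. Kim, C. McFarland and S. Wiederrecht. Odd-Cycle-Packing-treewidth: On the Maximum Independent Set problem in odd-minor-free graph classes. arXiv:2511.10019.
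3. M. Conforti, S. Fiorini, T. Huynh, G. Joret and S. Weltge. The stable set problem in graphs with bounded genus and bounded odd cycle packing number. *SODA* 2020.
4. S. Fiorini, G. Joret, S. Weltge and Y. Yuditsky. Integer programs with bounded subdeterminants and two nonzeros per row. *J. ACM* 72 (2025).
5. S. Fiorini, S. Kober and C. McFarland. Odd faces as a parameter for maximum independent set in embedded graphs. arXiv:2611.21256.
6. N. Garg, V. V. Vazirani and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM J. Comput.* 25 (1996).
7. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
8. B. M. P. Jansen and C. M. F. Swennenhuis. Steiner tree parameterized by multiway cut and even less. *ESA* 2024.
9. K. Kimura and K. Nakashima. Neighborhood persistency of the linear optimization relaxation of integer linear optimization. arXiv:2203.04557.
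10. C. McFarland. Totally $\Delta$-modular tree decompositions of graphic matrices for integer programming. arXiv:2602.01499.
11. G. L. Nemhauser and L. E. Trotter. Vertex packings: structural properties and algorithms. *Math. Programming* 8 (1975).
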